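\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\subsec}[1]{\par\medskip\noindent\textbf{#1. }}
\newcommand{\Frame}{\par\medskip\hrule\medskip}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SDP}{\mathrm{SDP}}

\title{Nonuniform Graph Partitioning by Ascending Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Makarychev and Makarychev on Minimum Nonuniform Graph Partitioning with unrelated weights. The theorem provides an $O(\sqrt{\log n\log\min(1/\rho_{min},k)})$ approximation in general graphs and an $O(1)$ approximation in graphs with an excluded minor, with capacities exceeded by a factor of $5+\eps$. We round the same semidefinite program by an auction, in which an overfull bin raises its price until one of its pieces leaves. A single potential function bounds both the cut and the running time. The proof also gives more: the factor $5+\eps$ drops to $2+\eps$, and the bound on the cut holds in every run.
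\end{abstract}

\section{Introduction}

In Minimum Nonuniform Partitioning, the $n$ vertices of a graph must be distributed among $k$ bins of sizes $\rho_1n,\dots,\rho_kn$ while cutting as few edges as possible. One may think of the vertices as communicating tasks and of the bins as machines. \citet*{KNST} introduced the problem and found an $O(\log n)$ approximation that exceeds the capacities by a constant factor. For equal bins, \citet*{KNS} had obtained $O(\sqrt{\log n\log k})$. \citet*{MM} matched this ratio for arbitrary bins with capacity violation $5+\eps$, even when the weight of a vertex depends on its bin. More recently, \citet*{ORS} achieved violation $1+\eps$ for the basic problem, with a logarithmic approximation ratio.

The algorithm of \citet{MM} fills the bins with random sets, the orthogonal separators of \citet*{CMM}, and an overfull bin releases its oldest sets. The difficulty is that released vertices push other vertices out in turn. Their analysis controls this cascade by an induction over the time horizon and over all states of a Markov chain, in which one lemma bounds waiting times by release probabilities and another does the converse. The cut is then estimated edge by edge. Finally, a separate reduction modifies the SDP solution, the weights and the capacities in order to replace $\log(1/\rho_{min})$ by $\log k$.

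We let prices decide which set is released. Each bin charges rent per unit of weight. Each vertex has a budget, namely what it would spend on rent and on cut edges in the SDP solution. A set enters a bin if its budget covers the rent and the edges it cuts. An overfull bin raises its price until some set has no money to spare, and that set leaves. A bin with a positive price is then always fuller than it is in the SDP solution, so total rent outgrows total budget and the prices cannot rise far. This deterministic accounting (Lemma~\ref{lem:potential}) replaces the analysis of the cascade; there is no need to know how often any given vertex moves. The separate reduction also disappears, because one estimate for the separators yields both $\log k$ and $\log(1/\rho_{min})$.

\begin{definition}[Minimum Nonuniform Graph Partitioning with unrelated weights]
An instance consists of a graph $G=(V,E)$ with $n$ vertices, probability measures $\mu_1,\dots,\mu_k$ on $V$, where $k\ge2$, and capacities $\rho_1,\dots,\rho_k\in(0,1)$. A partition of $V$ into possibly empty bins $P_1,\dots,P_k$ is feasible if $\mu_i(P_i)\le\rho_i$ for all $i$. Its cost is the number of edges between different bins.
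\end{definition}

As in \citet{MM}, instances are assumed to have a feasible partition. We write $\OPT$ for the least cost of one, and $\rho_{min}=\min_i\rho_i$.

\begin{theorem}\label{thm:intro}
For every $\eps>0$, a randomized algorithm with polynomial expected running time finds a partition with $\mu_i(P_i)\le(2+\eps)\rho_i$ for all $i$ and with cost at most
$$O_\eps\Big(\sqrt{\log n\,\log\min(1/\rho_{min},k)}\Big)\cdot\OPT .$$
If $G$ excludes a fixed minor, the cost is at most $O_\eps(1)\cdot\OPT$.
\end{theorem}

This implies the main theorem of \citet{MM}, which has $5(1+\eps)$ in place of $2+\eps$ and bounds the expected cost. Remark~\ref{rem:time} gives a version with worst-case polynomial running time. Their result for $d$-dimensional weights improves in the same way (Appendix~\ref{app:multi}). For graphs without edges, meeting the capacities is makespan scheduling on unrelated machines, where $2$ is the classical factor of \citet*{LST}.

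The relaxation, and the idea of storing and releasing whole pieces, are taken from \citet{MM}. The use of spreading constraints to bound the weight of a separator is due to \citet*{BFK}. Ascending prices are a classical tool for assignment problems \citep{DGS,Ber}, and \citet*{GMW} gave a combinatorial, flow-based $2$-approximation for unrelated machines. What we add is the choice of budgets, which rise with the prices as the SDP solution dictates, and the accounting that pays for the cut. The proof of Theorem~\ref{thm:intro} relies on two outside results, both of which also underlie the original proof: the existence of orthogonal separators, and the decomposition of minor-free graphs by \citet*{KPR}. They are stated in Appendix~\ref{app:sep}.

\section{Algorithm}

Let $w_i=\mu_i/\rho_i$, so that every bin has capacity $1$. We fix $\eps\in(0,1/3]$, put $\tau=1+3\eps\le2$, and find a partition with $w_i(P_i)\le2\tau$; rescaling $\eps$ gives the factor in Theorem~\ref{thm:intro}. Let $\kappa=\min(1/\rho_{min},k)$. We assume $\kappa\ge2$, since otherwise $w_1(V)<2$ and we can put all of $V$ into the first bin.

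\subsec{SDP Relaxation}
There is a vector $\bar u_i$ for each vertex $u$ and bin $i$. We abbreviate $x_i(u)=\|\bar u_i\|^2$ and $z_i(u,v)=\|\bar u_i-\bar v_i\|^2$.

\Frame
\noindent\textbf{Minimize} $\ \frac12\sum_{i}\sum_{(u,v)\in E}z_i(u,v)\ $ \textbf{subject to}, for all $u,v,v'\in V$ and $i\in[k]$,
\begin{align}
\textstyle\sum_j x_j(u)&=1,\label{sdp:one}\\
\textstyle\sum_{y\in V} w_i(y)\,x_i(y)&\le1,\label{sdp:load}\\
\textstyle\sum_{y\in V} w_i(y)\,\langle\bar u_i,\bar y_i\rangle&\le x_i(u),\label{sdp:spread}\\
z_i(u,v)+z_i(v,v')&\ge z_i(u,v'),\label{sdp:tri}\\
0\le\langle\bar u_i,\bar v_i\rangle&\le x_i(u).\label{sdp:origin}
\end{align}
\Frame

Given a feasible partition, let $\bar u_i$ be a fixed unit vector if $u\in P_i$ and zero otherwise. All constraints hold, and the objective is the cost of the partition. So the optimal value satisfies $\SDP\le\OPT$. We fix an optimal solution, ignoring numerical precision as usual.

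\subsec{Orthogonal Separators}
The algorithm draws random pairs consisting of a bin and a set that nearly fits into it. The following lemma is proved in Appendix~\ref{app:sep}.

\begin{lemma}\label{lem:sample}
One can sample in polynomial time a pair $(i,S)$, with $i\in[k]$ and $S\subseteq V$, such that $w_i(S)\le\tau$ always and, for some $p\ge1/\mathrm{poly}(n,k)$,
\begin{enumerate}
\item[(a)] $\Pr(u\in S)\ge(1-\eps)p$ for every vertex $u$;
\item[(b)] $\Pr(u\in S,\ i=j)\le p\,x_j(u)$ for every vertex $u$ and bin $j$;
\item[(c)] $\Pr(u\in S,\ v\notin S)\le pD\sum_jz_j(u,v)$ whenever $u$ and $v$ are adjacent.
\end{enumerate}
Here $D=O_\eps(\sqrt{\log n\log\kappa})$ in general, and $D=O_\eps(1)$ if $G$ excludes a fixed minor.
\end{lemma}

\subsec{Algorithm}
Each bin $j$ has a \emph{price} $\lambda_j\ge0$, and its content $P_j$ is kept as a disjoint union of \emph{pieces}. The vertices in no bin form the \emph{active} set $A$. The \emph{budget} of a vertex $u$ at the current prices is
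\begin{equation}\label{eq:budget}
b(u)=\frac1{1-\eps}\Big(\eta+\ell(u)+\sum_j\lambda_jw_j(u)x_j(u)\Big),
\qquad\text{where}\quad \ell(u)=D\sum_{v:(u,v)\in E}\ \sum_jz_j(u,v)
\end{equation}
and $\eta=\eps/(24n)$. The term $\ell(u)$ pays for cut edges, the sum pays for rent, and $\eta$ ensures progress. The \emph{surplus} of a set $Q$ in bin $i$ is its budget minus its rent,
$$s_i(Q)=b(Q)-\lambda_iw_i(Q),\qquad\text{where } b(Q)=\sum_{u\in Q}b(u).$$
Budgets and surpluses are always evaluated at the current prices. We write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$.

\Frame
\noindent\textbf{Auction for Nonuniform Partitioning}

\smallskip
\noindent Start with $A=V$, all bins empty and all prices $0$. While $A\ne\varnothing$, play the following round.
\begin{enumerate}
\item Sample $(i,S)$ as in Lemma~\ref{lem:sample}. Let $Q=S\cap A$, and compute the \emph{gain} $g=s_i(Q)-e(Q,A\setminus Q)$.
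\item If $g>0$, move $Q$ from $A$ to bin $i$ as a new piece.
\item While $w_i(P_i)>2\tau$: raise $\lambda_i$ by the least nonnegative amount that makes the surplus of some piece in bin $i$ zero, and return one such piece to $A$.
\end{enumerate}
Output $P_1,\dots,P_k$.
\Frame

Step 3 is well defined. Pieces enter with positive surplus, and raising the price of another bin can only increase that surplus. As $\lambda_i$ rises, the total surplus of the pieces in bin $i$ changes at rate at most $\frac1{1-\eps}-2\tau<0$, by~\eqref{sdp:load}. So some piece reaches surplus zero, and we stop at the first such moment. In particular, no piece ever has negative surplus.

\subsec{Analysis}
Let $B=2n\eta+8D\cdot\SDP$. We prove the following theorem, which implies Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
The expected number of rounds is at most $6B/(\eps p\eta)=\mathrm{poly}(n,k)$. The output satisfies $w_i(P_i)\le2\tau$ for all $i$, and its cost is at most $(96D/\eps)\cdot\SDP$.
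\end{theorem}

The first lemma is the only place where the analysis of a round uses its randomness.

\begin{lemma}\label{lem:gain}
Whatever the active set and the prices at the start of a round, $\Exp[g]\ge p\eta|A|$.
\end{lemma}
\begin{proof}
Parts (a), (b) and (c) of Lemma~\ref{lem:sample} give, respectively,
$$\Exp[b(Q)]\ge(1-\eps)p\,b(A),\quad\ 
\Exp[\lambda_iw_i(Q)]\le p\sum_{u\in A}\sum_j\lambda_jw_j(u)x_j(u),\quad\ 
\Exp[e(Q,A\setminus Q)]\le p\sum_{u\in A}\ell(u).$$
Subtract the last two inequalities from the first and use~\eqref{eq:budget}.
\end{proof}

The second lemma holds for every sequence of samples.

\begin{lemma}\label{lem:potential}
At any time, the surpluses of all the pieces inserted so far, each taken at the moment of its insertion, add up to at most $6B/\eps$.
\end{lemma}
\begin{proof}
Every piece weighs at most $\tau$ in its bin. This has two consequences. First, no bin ever holds more than $3\tau\le6$. Second, a bin with a positive price holds more than $\tau$, because a bin raises its price or loses a piece only when it holds more than $2\tau$.

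Let $\Lambda=\sum_j\lambda_j$, and let
$$\Phi=b(V\setminus A)-\sum_j\lambda_jw_j(P_j)$$
be the total surplus of the pieces now in the bins. We know that $\Phi\ge0$. Consider the potential $\Phi+6\Lambda$, which starts at $0$. Inserting a piece increases it by the surplus of that piece. Removing a piece of surplus zero does not change it. Raising $\lambda_i$ by $t$ lowers no budget and adds $t\,w_i(P_i)\le6t$ to the rent, so the potential does not decrease. Hence the sum in the lemma is at most $\Phi+6\Lambda$.

To bound the potential, sum~\eqref{eq:budget} over $V$. Using $\sum_u\ell(u)=4D\cdot\SDP$, constraint~\eqref{sdp:load}, and $\frac1{1-\eps}\le1+2\eps\le2$, we get $b(V)\le B+(1+2\eps)\Lambda$. The total rent is at least $\tau\Lambda=(1+3\eps)\Lambda$. Therefore $\Phi\le B-\eps\Lambda$, and
$$\Phi+6\Lambda\le\frac6\eps\,(\Phi+\eps\Lambda)\le\frac{6B}\eps.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
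Every round ends with $w_i(P_i)\le2\tau$ for all $i$. Let $T\le\infty$ be the number of rounds and $g_t$ the gain in round $t$. Let $C$ be the sum of $e(Q,A\setminus Q)$ over all insertions. An inserted piece has surplus $e(Q,A\setminus Q)+g$, so Lemma~\ref{lem:potential} says that
\begin{equation}\label{eq:total}
C+\sum_{t\le T}\max(g_t,0)\le\frac{6B}\eps=\frac12+\frac{48D}\eps\,\SDP.
\end{equation}
By Lemma~\ref{lem:gain}, round $t$ contributes at least $p\eta\Pr(T\ge t)$ to the expectation of the sum. Thus $p\eta\,\Exp[T]\le6B/\eps$, which is the claimed bound; it is polynomial since $\SDP\le|E|$.

The endpoints of an edge start together in $A$. Pieces return to $A$ whole, so the endpoints stay together, in $A$ or in one piece, until some insertion counts the edge in $e(Q,A\setminus Q)$. Hence the output costs at most $C$. Since $C$ is an integer, either $C=0$ or $C\le2(C-\frac12)$. In both cases~\eqref{eq:total} gives $C\le(96D/\eps)\cdot\SDP$.
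\end{proof}

\begin{remark}\label{rem:time}
To implement the auction, restart it whenever it exceeds twice the bound on $\Exp[T]$. Each attempt finishes with probability at least $1/2$, and the guarantees hold for any attempt that finishes. An attempt takes polynomial time: it has no more price raises than insertions, and each raise solves a linear equation, adding polynomially many bits to the common denominator of the prices.

For a worst-case time bound, give up after $n$ attempts and use the $2$-approximation for makespan on unrelated machines \citep{LST}, with processing times $w_i$. First take the connected components of $G$ as jobs. If the makespan is at most $2$, as it must be when $\OPT=0$, we have a partition of cost $0$. Otherwise $\OPT\ge1$, and we take the vertices as jobs. The capacity bound then always holds, and the expected cost grows by at most $2^{-n}|E|\cdot\OPT\le\OPT$.
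\end{remark}

\appendix
\section{Orthogonal Separators}\label{app:sep}

We use the following known theorem. Its first part is due to \citet{CMM}, in the form given in Section~2 of \citet{BFK}; the part on excluded minors is due to \citet{BFK}.

\begin{theorem}\label{thm:sep}
Let $\eps\in(0,1)$ and $m\ge2$. Let $\{\bar u\}_{u\in V}$ be vectors of length at most $1$ satisfying~\eqref{sdp:tri} and~\eqref{sdp:origin}, and write $x(u)=\|\bar u\|^2$ and $z(u,v)=\|\bar u-\bar v\|^2$. One can sample in polynomial time a set $S\subseteq V$ such that, for a scale $\alpha\ge1/\mathrm{poly}(n)$,
\begin{enumerate}
\item $\Pr(u\in S)=\alpha x(u)$ for all $u$;
\item $\Pr(u,v\in S)\le\alpha\min(x(u),x(v))/m$ whenever $z(u,v)\ge\eps\min(x(u),x(v))$;
\item $\Pr(u\in S,\ v\notin S)\le\alpha D\,z(u,v)$ whenever $u$ and $v$ are adjacent.
\end{enumerate}
Here $D=O_\eps(\sqrt{\log n\log m})$, and $D=O_\eps(1)$ if $G$ excludes a fixed minor.
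\end{theorem}

The scale can be lowered by sometimes returning $\varnothing$, so we may use the same $\alpha$ for all bins.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $S_j$ be given by Theorem~\ref{thm:sep} for the vectors $\{\bar u_j\}_{u\in V}$, with $m=\kappa/\eps^2$. Choose $i$ uniformly from $[k]$. Let $S=S_i$ if $w_i(S_i)\le\tau$, and $S=\varnothing$ otherwise. With $p=\alpha/k$, parts (b) and (c) follow at once from properties 1 and 3.

For (a), fix $u$ and $j$. Call $v$ \emph{near} if $z_j(u,v)<\eps x_j(u)$, and \emph{far} otherwise. By~\eqref{sdp:origin}, a near vertex has $\langle\bar u_j,\bar v_j\rangle\ge x_j(u)-z_j(u,v)>(1-\eps)x_j(u)$. By~\eqref{sdp:spread}, the near vertices therefore have total $w_j$-weight at most $\frac1{1-\eps}\le1+2\eps$. So if $w_j(S_j)>\tau$, the far vertices of $S_j$ weigh more than $\eps$. Markov's inequality and property 2 give
$$\Pr\big(u\in S_j,\ w_j(S_j)>\tau\big)\le\frac1\eps\sum_{v\text{ far}}w_j(v)\Pr(u,v\in S_j)
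\le\frac{\alpha\eps}{\kappa}\sum_{v\in V}w_j(v)\min(x_j(u),x_j(v)).$$
The last sum is at most $1$ by~\eqref{sdp:load}. It is also at most $x_j(u)/\rho_{min}$, since $w_j(V)=1/\rho_j$. By~\eqref{sdp:one}, these sums add up over $j$ to at most $\min(k,1/\rho_{min})=\kappa$. Hence
$$\Pr(u\in S)\ge\frac1k\Big(\sum_j\alpha x_j(u)-\alpha\eps\Big)=(1-\eps)p.\qedhere$$
\end{proof}

\subsec{Excluded minors}
\citet{BFK} phrase this case of Theorem~\ref{thm:sep} in terms of a linear program, so we recall the construction in our notation. It uses the theorem of \citet{KPR} (see also \citealp{FT}): for every fixed minor there is a constant $K$ such that, given a graph excluding it, nonnegative edge lengths and $\Delta>0$, one can sample in polynomial time a partition in which any two vertices of a part are at shortest-path distance less than $\Delta$, and an edge of length $z$ is cut with probability at most $Kz/\Delta$.

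Give the edges the lengths $z(u,v)$. Choose $t$ uniformly from $(0,1)$, and sample such a partition with $\Delta=\eps t$. Pad it with empty parts to $n$ parts, choose a part $U$ uniformly, and let $S=\{u\in U: t\in I_u\}$, where $I_u=[x(u)/2,\,x(u)]$. Property 1 holds with $\alpha=1/(2n)$. If $u,v\in S$, then~\eqref{sdp:tri} gives $z(u,v)<\eps t\le\eps\min(x(u),x(v))$, so the probability in property 2 is zero. Finally, $I_u\setminus I_v$ has length at most $|x(u)-x(v)|\le z(u,v)$ by~\eqref{sdp:origin}. So for adjacent $u$ and $v$,
$$\Pr(u\in S,\ v\notin S)\le\frac1n\Big(z(u,v)+\int_{I_u}\frac{Kz(u,v)}{\eps t}\,dt\Big)\le2\alpha\Big(1+\frac K\eps\Big)z(u,v).$$

\section{Partitioning with $d$-Dimensional Weights}\label{app:multi}

Suppose that bin $i$ offers $c_j(i)>0$ units of resource $j\in[d]$, and that vertex $u$ consumes $r_j(u,i)\ge0$ of them when placed there. The reduction of \citet{MM} sets $w_i(u)=\frac1d\max_jr_j(u,i)/c_j(i)$. A partition that respects all resources has $w_i(P_i)\le1$, and a partition with $w_i(P_i)\le2+\eps$ exceeds each resource by a factor of at most $(2+\eps)d$. If $w_i(V)\le1$ for some $i$, we put all vertices in that bin. Otherwise we apply Theorem~\ref{thm:intro} with $\mu_i=w_i/w_i(V)$ and $\rho_i=1/w_i(V)$. This gives the same approximation ratios with violation $(2+\eps)d$ in place of their $5(1+\eps)d$.

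\end{document}
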